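\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.85in, textwidth=6.6in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian hypergeometric values and integer matrices]
{Distribution of Gaussian hypergeometric values by counting integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

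\keywords{Gaussian hypergeometric functions, Sato--Tate distribution, Kloosterman sums}

\begin{abstract}
Ono, Saad, and Saikia proved that Greene's $_2F_1$ and $_3F_2$ functions with quadratic
and trivial parameters obey the semicircular and Batman laws over large finite fields.
Their proof and its successors depend on Deligne's work on the Weil conjectures, through
either modular forms or \'etale cohomology. We deduce both laws from a single count of
$2\times2$ integer matrices. Apart from textbook facts, we quote only the classical
classification of ordinary elliptic curves. The cancellation comes from Kloosterman's
elementary bound of 1926, whose short proof is included.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Greene \cite{Greene} constructed finite field counterparts of the classical hypergeometric
series by letting Jacobi sums play the part of binomial coefficients. Let $q=p^r$ be odd.
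For multiplicative characters $\psi,\chi$ of $\F_q$, extended by zero at $0$, put
$$
\binom{\psi}{\chi}:=\frac{\chi(-1)}{q}\sum_{x\in\F_q}\psi(x)\overline{\chi}(1-x).
$$
With $\phi$ the quadratic character, the functions of interest here are
\begin{equation}\label{Definition}
{_nF_{n-1}}(\lambda)_q:=\frac{q}{q-1}\sum_{\chi}\binom{\phi\chi}{\chi}^{n}\chi(\lambda)
\qquad (n=2,3).
\end{equation}
Ono, Saad, and Saikia \cite{OSS} determined their limiting moments and distributions. The
purpose of this note is to give a simpler proof of their four results, beginning with the
moments of $_2F_1$.

\begin{theorem}\label{Theorem2F1}
Fix positive integers $r$ and $m$, and let $q=p^r$. Then
$$
\lim_{p\to\infty}q^{m/2-1}\sum_{\lambda\in\F_q}{_2F_1}(\lambda)_q^m=
\begin{cases}0&\text{if $m$ is odd,}\\[2pt]
\frac{(2n)!}{n!(n+1)!}&\text{if $m=2n$.}\end{cases}
$$
\end{theorem}

These limits are the moments of the semicircular measure
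$d\sigma:=\frac1{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$.

\begin{corollary}\label{Distribution2F1}
Fix $r$, and let $q=p^r$. For every interval $I\subseteq[-2,2]$,
$$
\lim_{p\to\infty}\frac{|\{\lambda\in\F_q:\sqrt q\cdot{_2F_1}(\lambda)_q\in I\}|}{q}=\sigma(I).
$$
\end{corollary}

For $_3F_2$ one finds instead the law of the trace on the orthogonal group $O_3$, which is
called the \emph{Batman} distribution in \cite{OSS}.

\begin{theorem}\label{Theorem3F2}
Fix positive integers $r$ and $m$, and let $q=p^r$. Then
$$
\lim_{p\to\infty}q^{m-1}\sum_{\lambda\in\F_q}{_3F_2}(\lambda)_q^m=
\begin{cases}0&\text{if $m$ is odd,}\\[2pt]
\sum_{i=0}^m(-1)^i\binom mi\frac{(2i)!}{i!(i+1)!}&\text{if $m$ is even.}\end{cases}
$$
\end{theorem}

\begin{corollary}\label{Distribution3F2}
Fix $r$, and let $q=p^r$. For every interval $I\subseteq[-3,3]$,
$$
\lim_{p\to\infty}\frac{|\{\lambda\in\F_q:q\cdot{_3F_2}(\lambda)_q\in I\}|}{q}
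=\frac1{4\pi}\int_I\big(\beta(u)+\beta(-u)\big)\,du,
$$
where $\beta(u):=\sqrt{(3-u)/(1+u)}$ for $-1<u<3$, and $\beta(u):=0$ elsewhere.
\end{corollary}

\begin{remark}
The argument in \cite{OSS} expresses the moments as sums of Hurwitz class numbers. These are
estimated with harmonic Maass forms, Rankin--Cohen brackets, holomorphic projection, Mertens'
proof of Cohen's conjecture, and Deligne's bound for cusp forms. Over prime fields, Grove
\cite{Grove} observed that Theorem~\ref{Theorem2F1} follows from a Hecke trace formula and
Deligne's bound. Grove and Saad \cite{GS}, following Michel \cite{Michel}, obtained both
theorems over prime fields from monodromy groups and Deligne's purity theorem. Such methods
also give error terms with a power saving (see \cite{Saad}), which we do not pursue.
\end{remark}

Our proof runs as follows. The values of $_2F_1$ and $_3F_2$ are read off from the Frobenius
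traces of elliptic curves with a marked point of order $4$ and $2$, respectively. An ordinary
curve over $\F_q$ corresponds to a unique reduced integer matrix $\mat abcd$ of determinant
$q$. Its trace is $a+d$, and its number of markings depends only on the matrix modulo $4$. For
fixed $c$, the pairs $(a,d)$ lie on the hyperbola $ad\equiv q\pmod c$, and for almost every
$c$ they are evenly spread. Counting them amounts to computing an area, and the sum of these
areas over $c$ is a semicircle. This treats both families and all moments, odd and even, at
once. It uses no modular forms, trace formulas, $L$-functions, or cohomology, and it does not
need Weil's bound for Kloosterman sums.

\begin{remark}
The separate ingredients are classical, and our contribution is to combine them. Averaging
class numbers by counting reduced forms goes back to Gauss. The use of Kloosterman sums on
modular hyperbolas is standard (see the survey \cite{Shparlinski}), and Theorem~\ref{Count}
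is an instance of the equidistribution of integer matrices of large determinant studied by
Linnik and Skubenko. Corollary~\ref{Weighted} is a version of Birch's theorem \cite{Birch}
with prescribed torsion, of the kind that Kaplan and Petrow \cite{KP} derive from the
Eichler--Selberg trace formula. Nearest in spirit is the work of David, Koukoulopoulos, and
Smith \cite{DKS}, who prove Birch's theorem without the trace formula by averaging Euler
products.
\end{remark}

Sections~\ref{Section2F1} and \ref{Section3F2} convert sums over $\lambda$ into weighted sums
over elliptic curves. Section~\ref{Matrices} introduces the matrices and hyperbolas, and
Section~\ref{Asymptotics} carries out the count. The four results above are deduced in
Section~\ref{Proofs}.

\section{The $_2F_1(\lambda)_q$ and points of order $4$}\label{Section2F1}

We first fix notation. From now on $r$ is fixed, $p\geq5$, and $q=p^r$. Asymptotic statements
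refer to $p\to\infty$, and $f$ denotes a fixed continuous function on $\R$. For an elliptic
curve $E/\F_q$ given by $y^2=G(x)$, let
$$
t(E):=q+1-|E(\F_q)|=-\sum_{x\in\F_q}\phi(G(x))
\qquad\text{and}\qquad t^*(E):=t(E)/\sqrt q.
$$
Hasse's bound says that $|t^*(E)|\leq2$. The symbol $\sum_E$ denotes a sum over
$\F_q$-isomorphism classes. There are $2q+O(1)$ classes, and all but at most ten of them have
automorphism group $\{\pm1\}$ (see III.10, V.1, and X.5 of \cite{Silverman} for these facts).

The substitution $x=1/(1-v)$ gives
$q\binom{\phi\chi}{\chi}=\sum_{v}\phi(1-v)\overline\chi(v)$. By \eqref{Definition} and the
orthogonality of characters, for $\lambda\neq0$ we therefore have
\begin{equation}\label{Convolution}
q^{n-1}\cdot{_nF_{n-1}}(\lambda)_q=\sum_{v_1\cdots v_n=\lambda}\phi\big((1-v_1)\cdots(1-v_n)\big).
\end{equation}

Koike \cite{Koike} identified the case $n=2$ with a trace of Frobenius on the Legendre curve.
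It is more convenient to use the isogenous curve
$$
E_\lambda:\quad y^2=x\big((x+1+\lambda)^2-4\lambda\big)=x\big((x-1+\lambda)^2+4x\big),
$$
a variant of Tate's normal form, which is nonsingular precisely when $\lambda\neq0,1$.

\begin{proposition}\label{Sum2F1}
If $w_4(E)$ is half the number of points of order $4$ in $E(\F_q)$, then
$$
\sum_{\lambda\in\F_q}f\big(\sqrt q\cdot{_2F_1}(\lambda)_q\big)
=\sum_Ew_4(E)\,f\big({-\phi(-1)}\,t^*(E)\big)+O_f(1).
$$
\end{proposition}

\begin{proof}
We have ${_2F_1}(0)_q=0$, and \eqref{Convolution} gives $q\cdot{_2F_1}(1)_q=-\phi(-1)$. Now let
$\lambda\neq0,1$. Given $x\in\F_q$, there are $1+\phi((x+1+\lambda)^2-4\lambda)$ pairs with
$v_1v_2=\lambda$ and $v_1+v_2=x+1+\lambda$, and each has $(1-v_1)(1-v_2)=-x$. Hence
\eqref{Convolution} gives
$$
q\cdot{_2F_1}(\lambda)_q=-\phi(-1)\,t(E_\lambda).
$$

Suppose that $P\in E(\F_q)$ has order $4$. Choose a model $y^2=xg(x)$, with $g$ a monic
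quadratic, in which $2P=(0,0)$. It is unique up to the scalings $(x,y)\mapsto(u^2x,u^3y)$. The
tangent at $P$ passes through $(0,0)$ and has finite nonzero slope, so exactly one scaling
makes it the line $y=2x$. Tangency then says that $g(x)-4x=(x-x(P))^2$. In other words, the
model is $E_\lambda$ with $\lambda=1-x(P)$. Conversely, $y=2x$ is tangent to $E_\lambda$ at
$(1-\lambda,2-2\lambda)$, and so this point has order $4$.

Thus the $\lambda\neq0,1$ are in bijection with the isomorphism classes of pairs $(E,P)$. A
curve with automorphism group $\{\pm1\}$ occurs in $w_4(E)$ of these classes, and the
remaining curves contribute $O_f(1)$.
\end{proof}

\section{The $_3F_2(\lambda)_q$ and points of order $2$}\label{Section3F2}

An elliptic curve with a marked rational point of order $2$ has a model
$$
E_{A,B}:\quad y^2=x(x^2+2Ax+B),\qquad B\neq0,A^2,
$$
with the point at $(0,0)$. This model is unique up to $(A,B)\mapsto(u^2A,u^4B)$. The following
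finite field Clausen formula is known in several forms \cite{AOP,EG,Ono}. We give a direct
proof, using a discriminant count of the type found in \cite{Williams}. Square brackets denote
the indicator of a condition.

\begin{lemma}\label{Clausen}
If $B\neq0,A^2$ and $\lambda:=B/(B-A^2)$, then
$$
t(E_{A,B})^2=q+[A=0]\,\phi(-1)q+\phi(A^2-B)\,q^2\cdot{_3F_2}(\lambda)_q.
$$
\end{lemma}

\begin{proof}
Put $H(x):=x+2A+B/x$, so that $t(E_{A,B})^2=\sum_{x,v\neq0}\phi(H(x)H(vx))$. Each term equals
the sum of $\phi(z)$ over those $z\neq0$ with $H(x)=zH(vx)$. This remains true if one or both
values of $H$ vanish. Consequently
$$
t(E_{A,B})^2=\sum_{z,v\neq0}\phi(z)N(z,v),
$$
where $N(z,v)$ is the number of roots $x\in\F_q^\times$ of
$$
(1-zv)x^2+2A(1-z)x+B(1-z/v).
$$
With $U(z):=(2-z-z^{-1})/4$, the discriminant of this polynomial is
$$
\Delta=16z(A^2-B)\big(\lambda U(v)-U(z)\big).
$$
We have $N(z,v)=1+\phi(\Delta)-[zv=1]-[z=v]$, except that $q$ must be added when the polynomial
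is identically zero. That happens only for $z=v=1$ and, if $A=0$, for $z=v=-1$. Since
$\sum_z\phi(z)=0$, we obtain
$$
t(E_{A,B})^2=q+[A=0]\,\phi(-1)q+\phi(A^2-B)\sum_{z,v\neq0}\phi\big(\lambda U(v)-U(z)\big).
$$
The function $U$ takes each value $u$ exactly $1+\phi(u^2-u)$ times, and $\phi(\lambda u-w)$
sums to zero in either variable. So the last sum equals
$$
\sum_{u,w\in\F_q}\phi\big((u^2-u)(w^2-w)(\lambda u-w)\big),
$$
which is \eqref{Convolution} with $(v_1,v_2,v_3)=(1/u,\,w,\,\lambda u/w)$.
\end{proof}

Let $w_+(E):=3/2$ if $E(\F_q)$ has three points of order $2$, and let $w_-(E):=1/2$ if it has
exactly one. In all other cases these weights are zero.

\begin{proposition}\label{Sum3F2}
The values $q\cdot{_3F_2}(\lambda)_q$, for $\lambda\in\F_q$, are bounded by an absolute
constant. For either choice of sign, we have
$$
\sum_{\substack{\lambda\in\F_q\\ \phi(1-\lambda)=\pm1}}f\big(q\cdot{_3F_2}(\lambda)_q\big)
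=\sum_Ew_\pm(E)\,f\big({\pm}(t^*(E)^2-1)\big)+O_f(1).
$$
\end{proposition}

\begin{proof}
Consider the isomorphism classes of pairs $(E,P)$, where $P\in E(\F_q)$ has order $2$. Those
with $A=0$ have $\lambda=1$, and there are at most four of them. Every $\lambda\neq0,1$ comes
from exactly two classes, one for each value of $\phi(A)$. As ${_3F_2}(0)_q=0$, the first claim
follows from Lemma~\ref{Clausen} and Hasse's bound.

If $A\neq0$, then $\phi(1-\lambda)=\phi(A^2-B)$. This sign is $+1$ when $E(\F_q)$ has three
points of order $2$, and $-1$ when it has one. Moreover, Lemma~\ref{Clausen} reads
$$
q\cdot{_3F_2}(\lambda)_q=\phi(1-\lambda)\big(t^*(E)^2-1\big).
$$
A curve with automorphism group $\{\pm1\}$ gives one class of pairs for each rational point of
order $2$. Summing over the classes and dividing by $2$ proves the second claim.
\end{proof}

\section{Integer matrices and modular hyperbolas}\label{Matrices}

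Here we replace curves by matrices, and we show that the diagonal entries of these matrices
are evenly distributed.

\subsection{Ordinary curves and reduced matrices}

Recall that $E$ is \emph{ordinary} if $p\nmid t(E)$. Such curves were classified by Deuring
\cite{Deuring}. We quote the classification in the form of \cite{Deligne69}, where $M$ is the
action of Frobenius on the period lattice of the canonical lift of $E$.

\begin{theorem}[\S3 and \S7 of \cite{Deligne69}, in dimension one]\label{Deuring}
The $\F_q$-isomorphism classes of ordinary elliptic curves $E/\F_q$ are in bijection with the
$\GL_2(\Z)$-conjugacy classes of $2\times 2$ integer matrices $M$ for which
$$
\det M=q,\qquad(\tr M)^2<4q,\qquad p\nmid\tr M.
$$
Under this bijection $t(E)=\tr M$, and Frobenius acts on $E[4]\cong(\Z/4\Z)^2$ by $M$ in a
suitable basis. In particular, $M\bmod4$ determines the group $E(\F_q)[4]$.
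\end{theorem}

\begin{remark}
This statement is purely algebraic and contains no estimate. It takes the place of the
Deuring--Schoof class number formulas \cite{Schoof}, from which the analysis in \cite{OSS}
starts.
\end{remark}

A matrix $M=\mat abcd$ is determined by its trace $s$ and the quadratic form
$$
\det(v,Mv)=cx^2+(d-a)xy-by^2,\qquad v=(x,y)^{T},
$$
whose discriminant is $s^2-4\det M$. Passing from $M$ to $\gamma^{-1}M\gamma$ replaces $v$ by
$\gamma v$ and multiplies the form by $\det\gamma$. By the reduction theory of positive
definite forms, each class in Theorem~\ref{Deuring} therefore contains exactly one matrix with
\begin{equation}\label{Reduced}
-c<d-a\leq c\leq-b,\qquad\text{and}\quad d\geq a\ \text{ if }\ c=-b.
\end{equation}
Let $\mathcal R_q$ be the set of all integer matrices of determinant $q$ that satisfy
\eqref{Reduced}. Any real matrix of determinant $q$ satisfying \eqref{Reduced} has $c>0$ and
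$4q-s^2=-4bc-(d-a)^2\geq3c^2$, whence
\begin{equation}\label{Size}
|s|,\ c,\ |a|,\ |d|<2\sqrt q.
\end{equation}
The ordinary curves thus correspond to the $M\in\mathcal R_q$ with $p\nmid\tr M$.

\subsection{Points on hyperbolas}

Write $e(x):=e^{2\pi ix}$. The following bound and its proof are due to Kloosterman.

\begin{lemma}[\cite{Kloosterman}]\label{Kloosterman}
If $\ell\nmid q$ is prime and $(h,k)\not\equiv(0,0)\pmod\ell$, then
$$
K(h,k):=\sum_{\substack{x,y\in\F_\ell\\ xy=q}}e\Big(\frac{hx+ky}{\ell}\Big)
\qquad\text{satisfies}\qquad|K(h,k)|^4\leq3\ell^3.
$$
\end{lemma}

\begin{proof}
By orthogonality, the sum of $|K|^4$ over $\F_\ell^2$ is $\ell^2$ times the number of solutions
of $P_1+P_2=P_3+P_4$ in points of the hyperbola $xy=q$. There are $(\ell-1)^2$ solutions in
which both sides vanish. If $P_1+P_2=(\xi,\eta)\neq(0,0)$, then $P_3$ lies on the line
$\eta x+\xi y=\xi\eta$, which meets the hyperbola at most twice. So there are at most
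$3(\ell-1)^2$ solutions. The claim follows because $K$ takes the same value at the $\ell-1$
distinct points $(hu,k/u)$, where $u\in\F_\ell^\times$.
\end{proof}

Let $M_0=\mat{a_0}{b_0}{c_0}{d_0}$ be an integer matrix with $\det M_0\equiv q\pmod4$. For
positive $c\equiv c_0\pmod4$, the diagonals of the integer matrices $M\equiv M_0\pmod4$ with
determinant $q$ and lower left entry $c$ form the set
$$
\Lambda_c:=\big\{(a,d)\in\Z^2\ :\ (a,d)\equiv(a_0,d_0)\ (\mathrm{mod}\ 4),\quad
ad\equiv q+b_0c\ (\mathrm{mod}\ 4c)\big\}.
$$
This set is periodic modulo $4c$. Put $\rho(c):=\prod(1-1/\ell)$, where the product is over the
odd primes $\ell\mid c$. Given a positive integer $L$, we tile the plane by the translates of
$[0,4c/L)^2$ under $(4c/L)\Z^2$, and we call these squares \emph{cells}.

\begin{lemma}\label{Cells}
There is a number $Y$, depending only on $L$, with the following property. If $p\nmid c$ and
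some prime $\ell>Y$ divides $c$ exactly once, then the number of points of $\Lambda_c$ in any
cell is $(1+\theta)\,c\rho(c)/L^2$, where $|\theta|\leq1/L$.
\end{lemma}

\begin{proof}
Since $p\nmid c$, every point of $\Lambda_c$ has $\gcd(a,c)=1$. If $c$ is even, then $a_0$ is
odd. Hence exactly $c\rho(c)$ residues $a$ modulo $4c$ are prime to $c$ and congruent to $a_0$
modulo $4$. For each of them, writing $d=d_0+4d'$ turns the last congruence into
$$
ad'\equiv(q+b_0c-ad_0)/4\pmod c,
$$
whose right side is an integer. This determines $d'$ modulo $c$, and so $\Lambda_c$ has
$c\rho(c)$ points modulo $4c$.

Now let $\ell$ be an odd prime that divides $c$ exactly once. Write $4c=\ell n$, and let
$n\bar n\equiv1\pmod\ell$. By the Chinese Remainder Theorem, $\Lambda_c\bmod4c$ is the product
of the hyperbola $xy=q$ over $\F_\ell$ and a subset of $(\Z/n\Z)^2$. We estimate the sum over
the second factor trivially. For $(h,k)\in\Z^2\setminus\{(0,0)\}$ and $\ell>\max(|h|,|k|)$,
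Lemma~\ref{Kloosterman} then gives
$$
\frac1{c\rho(c)}\Bigg|\sum_{(a,d)\in\Lambda_c\bmod4c}e\Big(\frac{ha+kd}{4c}\Big)\Bigg|
\leq\frac{|K(h\bar n,k\bar n)|}{\ell-1}\leq\frac{(3\ell^3)^{1/4}}{\ell-1}.
$$
By Weyl's criterion, the sets $\frac1{4c}\Lambda_c$ become equidistributed in $\R^2/\Z^2$ along
every sequence of such data $(q,M_0,c,\ell)$ with $\ell\to\infty$. The cells project to $L^2$
fixed squares in this torus. Therefore the conclusion cannot fail for arbitrarily large $\ell$.
\end{proof}

\section{Asymptotics for weighted sums over elliptic curves}\label{Asymptotics}

We are now in a position to count the reduced matrices in a residue class modulo $4$.

\begin{theorem}\label{Count}
If $I\subseteq[-2,2]$ is an interval and $\det M_0\equiv q\pmod4$, then
$$
\big|\{M\in\mathcal R_q\ :\ M\equiv M_0\ (\mathrm{mod}\ 4),\ \ \tr M/\sqrt q\in I\}\big|
=\frac{\sigma(I)}{24}\,q+o(q).
$$
\end{theorem}

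\begin{proof}
Put $Q:=\sqrt q$. Let $c$ run over the integers $c\equiv c_0\pmod4$ with $0<c<2Q$, and let
$N_c$ count the matrices in question with lower left entry $c$. Then
$N_c=|\Lambda_c\cap\Omega_c|$, where $\Omega_c$ consists of the $(a,d)\in\R^2$ that satisfy
$(a+d)/Q\in I$ and \eqref{Reduced}, with $b=(ad-q)/c$. In the coordinates given by $a+d=Qt$ and
$d-a=cv$, this region is, up to its boundary,
$$
t\in I,\qquad|v|\leq1,\qquad c\leq X(t,v):=Q\sqrt{\frac{4-t^2}{4-v^2}}.
$$
If $V_c\leq8$ denotes its area in these coordinates, then $\Omega_c$ has area $cQV_c/2$. Fix
$L$, and call $c$ \emph{good} if it satisfies the hypotheses of Lemma~\ref{Cells}.

\smallskip\noindent
\emph{Good $c$.} The boundary of $\Omega_c$ lies on four lines and a hyperbola, and by
\eqref{Size} it lies in $[-2Q,2Q]^2$. It is thus covered by $O(1)$ arcs of length $O(Q)$, and so
it meets $O(LQ/c)$ cells. Each of these contains $O(c/L^2)$ points of $\Lambda_c$. In every
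cell, $\Lambda_c$ has density $\rho(c)/(16c)$, up to a relative error of $1/L$. Therefore, with
an absolute implied constant,
\begin{equation}\label{Slice}
N_c=\frac{Q}{32}\,\rho(c)V_c+O(Q/L).
\end{equation}

\smallskip\noindent
\emph{The remaining $c$.} Such a $c$ is either a multiple of $p$, or has the form $kx^2y^3$ with
$k$ a product of distinct primes $\leq Y$. There are at most $2Q/p+O_Y(\sqrt Q)=o(Q)$ of these.
Furthermore, $N_c=O_r(Q)$ for every $c$. Indeed, $g:=\gcd(a,c)$ is one of the $r+1$ divisors of
$q$. Given $g$, there are $O(Q/g)$ choices for $a$. Then $d$ is determined modulo $c/g$, which
leaves at most $2g$ choices by \eqref{Reduced}. So these $c$ contribute $o(q)$ both to
$\sum_cN_c$ and to the sum of the main terms in \eqref{Slice}.

\smallskip\noindent
\emph{The sum over $c$.} In terms of the M\"obius function, $\rho(c)$ is the sum of $\mu(k)/k$
over the odd $k\mid c$. Hence
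$$
\sum_{\substack{0<c\leq X\\ c\equiv c_0\ (\mathrm{mod}\ 4)}}\rho(c)
=\sum_{\substack{k\leq X\\ k\text{ odd}}}\frac{\mu(k)}{k}\Big(\frac{X}{4k}+O(1)\Big)
=\frac{2X}{\pi^2}+O\big(\log(X+2)\big).
$$
Summing under the integral that defines $V_c$, we find that
\begin{align*}
\frac Q{32}\sum_c\rho(c)V_c
&=\frac Q{32}\int_I\int_{-1}^1\frac{2X(t,v)}{\pi^2}\,dv\,dt+O(Q\log Q)\\
&=\frac{q}{16\pi^2}\int_I\sqrt{4-t^2}\,dt\int_{-1}^1\frac{dv}{\sqrt{4-v^2}}+O(Q\log Q).
\end{align*}
The last two integrals are $2\pi\sigma(I)$ and $\pi/3$. Altogether
$\sum_cN_c=\sigma(I)q/24+O(q/L)+o(q)$, and $L$ was arbitrary.
\end{proof}

Translated back to elliptic curves, the count says that the normalized trace is asymptotically
semicircular and independent of the rational $4$-torsion.

\begin{corollary}\label{Weighted}
If $w(E)$ is a fixed real function of the isomorphism type of the group $E(\F_q)[4]$, then
$$
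\sum_Ew(E)f(t^*(E))=\Big(\int f\,d\sigma\Big)\sum_Ew(E)+o(q).
$$
\end{corollary}

\begin{proof}
We first discard the $M\in\mathcal R_q$ with $p\mid\tr M$. By \eqref{Size}, there are
$O(q/p+\sqrt q)$ choices for their diagonals $(a,d)$. The entry $c$ divides the positive integer
$q-ad<5q$, which has $O_r(q^{1/(4r)})=O_r(p^{1/4})$ divisors. So there are $o(q)$ such matrices.

Now approximate $f$ uniformly on $[-2,2]$ by step functions. For each of the
$|\SL_2(\Z/4\Z)|=48$ classes $M_0$ modulo $4$ with determinant $q$, Theorems~\ref{Deuring} and
\ref{Count} give
\begin{equation}\label{OneClass}
\sum_{E\mapsto M_0}f(t^*(E))=\frac q{24}\int f\,d\sigma+o(q),
\end{equation}
where the sum is over the ordinary curves whose reduced matrix lies in the class $M_0$. Taking
$f=1$, we see that $2q+o(q)$ of the $2q+O(1)$ curves are ordinary. The other curves may
therefore be ignored. On the curves in \eqref{OneClass} the weight has a constant value
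$w(M_0)$, and so
$$
\sum_Ew(E)f(t^*(E))=\Big(\int f\,d\sigma\Big)\cdot\frac q{24}\sum_{M_0}w(M_0)+o(q).
$$
Comparison with the case $f=1$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{Theorem2F1} and \ref{Theorem3F2} and their
corollaries}\label{Proofs}

Corollary~\ref{Weighted} applies to each of the weights $w_4$, $w_+$, and $w_-$. Setting $f=1$
in Propositions~\ref{Sum2F1} and \ref{Sum3F2} gives their total masses:
\begin{equation}\label{Mass}
\sum_Ew_4(E)=q+O(1)\qquad\text{and}\qquad\sum_Ew_\pm(E)=\frac q2+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Theorem2F1}]
The measure $\sigma$ is symmetric. Hence Proposition~\ref{Sum2F1}, Corollary~\ref{Weighted},
and \eqref{Mass} show that
\begin{equation}\label{Limit2F1}
\lim_{p\to\infty}\frac1q\sum_{\lambda\in\F_q}f\big(\sqrt q\cdot{_2F_1}(\lambda)_q\big)
=\int f\,d\sigma.
\end{equation}
Take $f(t)=t^m$. The integral vanishes for odd $m$. For $m=2n$, the substitution
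$t=2\cos\theta$ evaluates it as
$2\binom{2n}{n}-\frac12\binom{2n+2}{n+1}=\frac{(2n)!}{n!(n+1)!}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Distribution2F1}]
Since $\sigma$ has no atoms, we may squeeze the indicator function of $I$ between continuous
functions in \eqref{Limit2F1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem3F2}]
Add the two cases of Proposition~\ref{Sum3F2}, together with the bounded term from $\lambda=1$.
Corollary~\ref{Weighted} and \eqref{Mass} then yield
\begin{equation}\label{Limit3F2}
\lim_{p\to\infty}\frac1q\sum_{\lambda\in\F_q}f\big(q\cdot{_3F_2}(\lambda)_q\big)
=\frac12\int\big(f(t^2-1)+f(1-t^2)\big)\,d\sigma(t).
\end{equation}
Take $f(u)=u^m$. For odd $m$ the integrand is zero. For even $m$ the right side is
\[
\int(1-t^2)^m\,d\sigma(t)=\sum_{i=0}^m(-1)^i\binom mi\frac{(2i)!}{i!(i+1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Distribution3F2}]
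The map $t\mapsto u=t^2-1$ carries $\sigma$ to $\frac1{2\pi}\beta(u)\,du$. So the right side of
\eqref{Limit3F2} equals $\frac1{4\pi}\int f(u)\big(\beta(u)+\beta(-u)\big)\,du$. This measure
has no atoms, and we pass to the indicator function of $I$ as before.
\end{proof}

\end{document}
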